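\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\CC{{\mathbb C}}
\newcommand\p{{\mathbb P}}

\title[Finite orbits without unit equations]{Finite orbits of rational functions over a global field: a proof without unit equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P05, 37P35}

\begin{document}

\begin{abstract}
Canci and Paladino bounded the size of a finite orbit of a rational function over a global field in terms of the number of places of bad reduction. We give a short elementary proof of their theorem, with smaller constants in every characteristic. The only global input is the product formula.
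\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ be an endomorphism of $\p_1$ over a field $K$. The \emph{orbit} of $P\in\p_1(K)$ is the set $O_\phi(P)=\{\phi^i(P)\mid i\geq 0\}$, and $P$ is \emph{preperiodic} when this set is finite. A finite orbit consists of a \emph{cycle}, which $\phi$ permutes, and of a possibly empty \emph{tail} leading to the cycle.

From now on $K$ is a global field of characteristic $p$. It has finite degree $D$ over $\Q$ if $p=0$, and over $\F_p(t)$ if $p>0$. For number fields, Morton and Silverman \cite{MS1} conjectured that a map of degree $d\geq2$ has a number of $K$--rational preperiodic points bounded in terms of $d$ and $D$. Here we consider bounds that also involve the number of places of bad reduction. The map $\phi$ has \emph{good reduction} at a non-archimedean place $v$ if $\phi=[F:G]$ for two binary forms of equal degree whose coefficients are $v$--integral and whose resultant is a $v$--unit. It has good reduction \emph{outside} a set $S$ if this holds at every $v\notin S$.

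Over number fields, Morton and Silverman \cite[Corollary B]{MS1} bounded the length of a cycle in terms of $|S|$ and $D$, and Canci \cite{C} bounded the whole orbit. Canci and Paladino improved the latter bound and extended it to all global fields.

\begin{theorem}[{\cite[Theorem 1]{CP}}]\label{thm:CP}
Let $S$ be a non-empty finite set of places of $K$ that includes the archimedean ones, and put $s=|S|$. Let $\phi$ be an endomorphism of $\p_1$ over $K$ with good reduction outside $S$. Then every preperiodic point $P\in\p_1(K)$ satisfies $|O_\phi(P)|\leq\eta(p,D,s)$, where
\begin{align*}
\eta(0,D,s)&=\max\left\{(2^{16s-8}+3)\left[12s\log(5s)\right]^{D},\ \left[12(s+2)\log(5s+5)\right]^{4D}\right\},\\
\eta(p,D,s)&=(ps)^{4D}\max\left\{(ps)^{2D},\ p^{4s-2}\right\}\qquad\text{for }p>0.
\end{align*}
\end{theorem}

We shall obtain Theorem \ref{thm:CP} from the following sharper statement.

\begin{theorem}\label{thm:main}
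Under the hypotheses of Theorem \ref{thm:CP} we have $|O_\phi(P)|\leq 30M^2$, where
\begin{equation}\label{M}
M=\begin{cases}
3^{s-r}\,82^{r}&\text{if $K$ is a number field with $r$ archimedean places,}\\
3^{s-1}(q-1)&\text{if $K$ is a function field with field of constants $\F_q$.}
\end{cases}
\end{equation}
\end{theorem}

The proof in \cite{CP} treats the cycle and the tail separately, and distinguishes attracting from indifferent cycles. Following an idea of Narkiewicz \cite{N}, it produces $S$--unit equations, whose solutions are counted by the theorems of Beukers and Schlickewei \cite{BS} and of Voloch \cite{V}. It also needs the results of \cite{MS1} on periods modulo a prime, a good place with a small residue field, and an extension of $K$ in which points have coprime coordinates. The later works of Troncoso \cite{T} and of Canci, Troncoso and Vishkautsan \cite{CTV}, over number fields, rest on unit equations as well.

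Our proof uses none of these tools. An orbit with $N\geq2$ points contains two disjoint sets $A$ and $B$, each with at least $\sqrt{N/30}$ points, such that the cross-ratios of two points of $A$ against two points of $B$ are $S$--units. Bounding $|A|$ when $|B|=3$ would mean counting the solutions of a unit equation. But here \emph{both} sets are large, and this is much easier to rule out. At each place of $S$ we pull the two sets apart, keeping a fixed proportion of each. The cross-ratios that survive are incompatible with the product formula.

Several ingredients have a history. Thinning a set one prime at a time is the method of Erd\H{o}s and Tur\'an \cite{ET} for the prime factors of sums $a+a'$. For sums $a+b$ taken from two sets, which is the problem closest to our Proposition \ref{prop:AB}, Gy\H{o}ry, Stewart and Tijdeman \cite{GST} used unit equations, and Stewart and Tijdeman \cite{ST} obtained a weaker bound by elementary means. Our archimedean separation adapts the smallest-ball argument of computational geometry (see \cite[\S2.3]{HM}), and the non-archimedean one is a variant of the usual one-third, two-thirds splitting of a tree. For polynomial maps, Benedetto \cite{B} applied the product formula to differences of preperiodic points; his bound is much better in $s$, but depends on the degree of the map.

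As in \cite{CP}, a bound for single orbits gives a bound for all the preperiodic points. Over number fields, a far better dependence on $d$ is proved in \cite{CTV}.

\begin{corollary}\label{cor}
If moreover $\phi$ has degree $d\geq2$, then it has at most $2Ld^{L}$ preperiodic points in $\p_1(K)$, where $L=30M^2$.
\end{corollary}

Section \ref{sec:prel} collects the facts we need on distances and cross-ratios. Section \ref{sec:AB}, which involves no dynamics, bounds the smaller of the sets $A$ and $B$. In Section \ref{sec:orbit} we find these sets inside an orbit and deduce the three results above.

\section{Preliminaries}\label{sec:prel}

We keep the notation of the introduction. For a non-archimedean place $v$, let $|\cdot|_v$ be a corresponding absolute value. The group of $S$--units is $R_S^*=\{x\in K\mid |x|_v=1\text{ for all }v\notin S\}$. We identify $\p_1(K)$ with $K\cup\{\infty\}$.

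\subsection{Distances at a place of good reduction}
Fix a non-archimedean place $v$. For $u=(x,y)\in K^2$ put $\|u\|=\max\{|x|_v,|y|_v\}$. If $Q_1,Q_2\in\p_1(K)$ have coordinate vectors $u_1,u_2$, their \emph{chordal distance} is
\[
\rho_v(Q_1,Q_2)=\frac{|\det(u_1,u_2)|_v}{\|u_1\|\,\|u_2\|}.
\]
The following two properties are standard \cite[Propositions 5.1 and 5.2]{MS2}. We include the proofs.

\begin{lemma}\label{lem:dist}
Let $Q_1,Q_2,Q_3\in\p_1(K)$.
\begin{itemize}
\item[a)] $\rho_v(Q_1,Q_3)\leq\max\{\rho_v(Q_1,Q_2),\rho_v(Q_2,Q_3)\}$.
\item[b)] If $\phi$ has good reduction at $v$, then $\rho_v(\phi(Q_1),\phi(Q_2))\leq\rho_v(Q_1,Q_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose coordinates $u_i=(x_i,y_i)$ with $\|u_i\|=1$. For a), take norms in the identity $\det(u_1,u_3)u_2=\det(u_2,u_3)u_1+\det(u_1,u_2)u_3$.

For b), we may assume that $\phi=[F:G]$ is not constant. The reductions of $F$ and $G$ have no common zero in $\p_1$, so $\|(F(u_i),G(u_i))\|=1$. Expanding $F(u_1)G(u_2)-F(u_2)G(u_1)$ gives a sum of $v$--integral multiples of terms $(x_1y_2)^e-(x_2y_1)^e$. Each of these is a $v$--integral multiple of $x_1y_2-x_2y_1$.
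\end{proof}

The next lemma is all the dynamics we need. For periodic points it is contained in \cite[Proposition 6.1]{MS2}, and for $n=1$ it is essentially \cite[Lemma 4.1]{CP}.

\begin{lemma}\label{lem:orbit}
Let $\phi$ have good reduction at $v$. Let $P\in\p_1(K)$ be preperiodic, with a cycle of length $n$ in its orbit, and put $P_i=\phi^i(P)$. If $0\leq i<j$ and $\gcd(j-i,n)=1$, then
\[
\rho_v(P_i,P_j)=\rho_v(P_i,P_{i+1}).
\]
\end{lemma}

\begin{proof}
Let $m\geq i$, $k\geq1$ and $l\geq0$. By Lemma \ref{lem:dist} b), each step of the chain $P_m,P_{m+k},\ldots,P_{m+lk}$ has length at most $\rho_v(P_i,P_{i+k})$. Hence, by a),
\begin{equation}\label{chain}
\rho_v(P_m,P_{m+lk})\leq\rho_v(P_i,P_{i+k}).
\end{equation}
With $m=i$ and $k=1$ this gives $\rho_v(P_i,P_j)\leq\rho_v(P_i,P_{i+1})$.

Now take $k=j-i$. As $k$ is prime to $n$, there are arbitrarily large $l,l'$ with $lk\equiv 1+l'k \pmod n$, and then $P_{i+lk}=P_{i+1+l'k}$. By \eqref{chain}, this point is within distance $\rho_v(P_i,P_j)$ of both $P_i$ and $P_{i+1}$. So a) gives the opposite inequality.
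\end{proof}

\subsection{Cross-ratios}
Let $a,a',b,b'$ be distinct points of $\p_1(K)$. Using the same letters for coordinate vectors, we define their cross-ratio by
\[
\lambda=\lambda(a,a';b,b')=\frac{\det(a,b')\det(a',b)}{\det(a,b)\det(a',b')}.
\]
It is independent of the chosen vectors and invariant under ${\rm PGL}_2(K)$. The norms of the vectors cancel in the quotient below, so at every non-archimedean place
\begin{equation}\label{crrho}
|\lambda|_v=\frac{\rho_v(a,b')\,\rho_v(a',b)}{\rho_v(a,b)\,\rho_v(a',b')}.
\end{equation}
When the four points lie in $K$, we have
\begin{equation}\label{cr}
\lambda=\frac{(a-b')(a'-b)}{(a-b)(a'-b')},\qquad
1-\lambda=\frac{(a-a')(b-b')}{(a-b)(a'-b')}.
\end{equation}
In particular $\lambda\neq0,1$, and $\lambda$ determines $a$ once $a',b,b'$ are fixed.

For disjoint sets $A,B\subset\p_1(K)$ we put
\[
\Lambda(A,B)=\{\lambda(a,a';b,b')\mid a,a'\in A,\ b,b'\in B,\ a\neq a',\ b\neq b'\}.
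\]
Note that $\Lambda(A,B)=\Lambda(B,A)$, and that this set can only shrink when $A$ and $B$ are replaced by subsets.

\section{Bound for two sets with $S$--unit cross-ratios}\label{sec:AB}

We first separate two sets at a single place.

\begin{lemma}\label{lem:sep}
Let $v$ be a place of $K$. Put $c_v=3$ if $v$ is non-archimedean, and $c_v=82$ otherwise. Let $k\geq1$ be an integer and let $A,B\subset K$ be disjoint finite sets with $|A|,|B|>c_vk$. Then there are $A'\subset A$ and $B'\subset B$ with $|A'|,|B'|>k$ such that every $\lambda\in\Lambda(A',B')$ satisfies
\[
|\lambda|_v=1\ \text{ if $v$ is non-archimedean},\qquad
|1-\lambda|_v<1\ \text{ if $v$ is archimedean}.
\]
\end{lemma}

\begin{proof}
We measure distances in $K$ by $|x-y|_v$. If $v$ is archimedean, we embed $K$ in $\CC$ accordingly and use the ordinary absolute value. Call a set \emph{heavy} if it contains more than $k$ points of $A$ or more than $k$ points of $B$. Among all sets formed by $k+1$ points of $A$ or by $k+1$ points of $B$, let $E$ be one of least diameter, say $\delta>0$. Then every heavy set contains two points at distance at least $\delta$.

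\emph{Case $v$ non-archimedean.} The closed disc of radius $\delta$ containing $E$ is heavy. It is partitioned into open discs of radius $\delta$, none of which is heavy. Let $U$ be a heavy union of as few of these open discs as possible. Then $U$ is the union of two sets that are not heavy, namely one disc and all the others. So it contains at most $2k$ points of $A$ and at most $2k$ points of $B$. By symmetry we may assume that $A'=A\cap U$ has more than $k$ points. The set $B'=B\setminus U$ also has more than $k$ points.

Let $a,a'\in A'$ and $b\in B'$. Since $U$ contains the open disc of radius $\delta$ around $a$, we have $|a-b|_v\geq\delta\geq|a-a'|_v$. Hence $|a'-b|_v\leq|a-b|_v$, and exchanging $a$ and $a'$ gives equality. By \eqref{cr}, $|\lambda|_v=1$ for all $\lambda\in\Lambda(A',B')$.

\emph{Case $v$ archimedean.} By symmetry we may assume $E\subset A$, and we take $A'=E$. This set lies in a closed square of side $\delta$. Let $U$ be the square obtained by enlarging it six times about its centre. Then $U$ is covered by $81$ squares of side $2\delta/3$. These have diameter $2\sqrt2\,\delta/3<\delta$, so none is heavy. Thus $U$ contains at most $81k$ points of $B$, and $B'=B\setminus U$ has more than $k$ points.

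Let $a,a'\in A'$ and $b,b'\in B'$ be distinct. Both $x=|a-b|$ and $y=|a'-b'|$ are at least $5\delta/2$, and $|b-b'|\leq x+y+\delta$. By \eqref{cr},
\[
|1-\lambda|\leq\frac{\delta(x+y+\delta)}{xy}\leq\frac25+\frac25+\frac4{25}<1.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:AB}
Let $A,B\subset\p_1(K)$ be disjoint finite sets with $\Lambda(A,B)\subset R_S^*$. Then $\min\{|A|,|B|\}\leq M$, with $M$ as in \eqref{M}.
\end{proposition}

\begin{proof}
Suppose that $|A|,|B|>M$. After applying $z\mapsto1/(z-z_0)$ with $z_0\in K\setminus(A\cup B)$, which does not change $\Lambda(A,B)$, we may assume $A,B\subset K$.

\emph{Case $K$ function field.} Apply Lemma \ref{lem:sep} successively at all the places of $S$ but one. This leaves subsets $A',B'$ with $|A'|,|B'|\geq q\geq2$. Every $\lambda\in\Lambda(A',B')$ is a unit at all places of $K$ except possibly one, and so at all places by the product formula. Therefore it is a constant, and $\Lambda(A',B')\subset\F_q\setminus\{0,1\}$ has at most $q-2$ elements. But fixing $a',b,b'$ and letting $a$ run through $A'\setminus\{a'\}$ gives at least $q-1$ different cross-ratios, a contradiction.

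\emph{Case $K$ number field.} Apply Lemma \ref{lem:sep} successively at all the places of $S$. Since $M=\prod_{v\in S}c_v$, this leaves subsets with $|A'|,|B'|\geq2$. Take $\lambda\in\Lambda(A',B')$. Then $|\lambda|_v=1$, and hence $|1-\lambda|_v\leq1$, at every non-archimedean place, while $|1-\lambda|_v<1$ at every archimedean place. As $\lambda\neq1$, this contradicts the product formula.
\end{proof}

\section{Bound for the size of a finite orbit}\label{sec:orbit}

In view of Lemma \ref{lem:orbit}, we look for two large sets of indices whose mutual differences are prime to the length of the cycle.

\begin{lemma}\label{lem:crt}
For every $n\geq1$ there are subsets $I,J$ of $\Z/n\Z$, of the same cardinality $g\geq\sqrt{2n/15}$, such that $j-i$ is prime to $n$ for all $i\in I$ and $j\in J$.
\end{lemma}

\begin{proof}
For each prime $\ell\mid n$ choose two disjoint subsets $I_\ell,J_\ell$ of $\Z/\ell\Z$, each with $\lfloor\ell/2\rfloor$ elements. Let $I$ consist of the classes that reduce into $I_\ell$ for every $\ell\mid n$, and define $J$ in the same way. No difference $j-i$ is divisible by a prime $\ell\mid n$. By the Chinese remainder theorem both sets have $g=n\prod_{\ell\mid n}\lfloor\ell/2\rfloor/\ell$ elements. Since $n\geq\prod_{\ell\mid n}\ell$, and $\lfloor\ell/2\rfloor^2\geq\ell$ for $\ell\geq7$, we get
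\[
\frac{g^2}{n}\geq\prod_{\ell\mid n}\frac{\lfloor\ell/2\rfloor^2}{\ell}\geq\frac12\cdot\frac13\cdot\frac45=\frac2{15}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $P_i=\phi^i(P)$ and $N=|O_\phi(P)|$, and let $n$ be the length of the cycle. We may assume $N\geq2$. Let $h=\max\{1,\lfloor N/(2n)\rfloor\}$, so that $N\leq4hn$. With $I,J,g$ as in Lemma \ref{lem:crt}, define
\begin{align*}
A&=\{P_i\mid 0\leq i<hn,\ (i\bmod n)\in I\},\\
B&=\{P_j\mid hn\leq j<2hn,\ (j\bmod n)\in J\}.
\end{align*}
The $2hg$ points listed here are distinct. Indeed, if $N\geq2n$, then all the indices are smaller than $N$. If $N<2n$, then $h=1$ and $n\geq2$, so $I\cap J=\emptyset$ and the indices are pairwise incongruent modulo $n$, whereas $P_i=P_j$ implies $i\equiv j\pmod n$. Thus $A$ and $B$ are disjoint and $|A|=|B|=hg$.

Let $v\notin S$. By Lemma \ref{lem:orbit}, for $a\in A$ and $b\in B$ the distance $\rho_v(a,b)=\rho_v(a,\phi(a))$ does not depend on $b$. So \eqref{crrho} shows that $\Lambda(A,B)\subset R_S^*$, and Proposition \ref{prop:AB} gives $hg\leq M$. Therefore
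\[
N\leq4hn\leq30hg^2\leq30M^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:CP}}
It remains to check that $30M^2\leq\eta(p,D,s)$.

\emph{Case $K$ function field.} From $\F_q(t)\subset K$ we get $q\leq p^D$, and so $4(q-1)\leq q^2\leq p^{2D}$. Since also $9\leq p^4$,
\[
30M^2=30\,(q-1)^2\,9^{s-1}\leq\frac{30}{16}\,p^{4D}p^{4s-4}\leq(ps)^{4D}p^{4s-2}\leq\eta(p,D,s).
\]

\emph{Case $K$ number field.} We have $3^2<2^8$, $82^2<2^8\cdot32$ and $r\leq D$. Hence
\[
30M^2\leq2^{8s+5}\,32^D.
\]
If $s\geq2$, then $8s+5\leq16s-8$ and $32\leq12s\log(5s)$, so this is at most the first term in the definition of $\eta(0,D,s)$. If $s=1$, it is at most $2^{18D}<36^{4D}$, which is smaller than the second term.\qed

\subsection{Proof of Corollary \ref{cor}}
By Theorem \ref{thm:main}, each preperiodic point of $\p_1(K)$ satisfies $\phi^i(P)=\phi^j(P)$ for some $0\leq i<j\leq L$. The maps $\phi^i$ and $\phi^j$ have different degrees, so this equation is given by a non-zero binary form of degree $d^i+d^j$. Summing over all pairs, we find at most $L(1+d+\cdots+d^L)\leq2Ld^L$ points.\qed

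\begin{thebibliography}{99}

\bibitem{B} R. L. Benedetto, \emph{Preperiodic points of polynomials over global fields}, J. Reine Angew. Math. \textbf{608} (2007), 123--153.

\bibitem{BS} F. Beukers and H. P. Schlickewei, \emph{The equation $x+y=1$ in finitely generated groups}, Acta Arith. \textbf{78} (1996), 189--199.

\bibitem{C} J. K. Canci, \emph{Finite orbits for rational functions}, Indag. Math. (N.S.) \textbf{18} (2007), 203--214.

\bibitem{CP} J. K. Canci and L. Paladino, \emph{Preperiodic points for rational functions defined over a global field in terms of good reduction}, Proc. Amer. Math. Soc. \textbf{144} (2016), 5141--5158; arXiv:1403.2293.

\bibitem{CTV} J. K. Canci, S. Troncoso and S. Vishkautsan, \emph{Scarcity of finite orbits for rational functions over a number field}, arXiv:1711.04649.

\bibitem{ET} P. Erd\H{o}s and P. Tur\'an, \emph{On a problem in the elementary theory of numbers}, Amer. Math. Monthly \textbf{41} (1934), 608--611.

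\bibitem{GST} K. Gy\H{o}ry, C. L. Stewart and R. Tijdeman, \emph{On prime factors of sums of integers I}, Compositio Math. \textbf{59} (1986), 81--88.

\bibitem{HM} S. Har-Peled and M. Mendel, \emph{Fast construction of nets in low-dimensional metrics and their applications}, SIAM J. Comput. \textbf{35} (2006), 1148--1184; arXiv:cs/0409057.

\bibitem{MS1} P. Morton and J. H. Silverman, \emph{Rational periodic points of rational functions}, Internat. Math. Res. Notices (1994), no. 2, 97--110.

\bibitem{MS2} P. Morton and J. H. Silverman, \emph{Periodic points, multiplicities, and dynamical units}, J. Reine Angew. Math. \textbf{461} (1995), 81--122.

\bibitem{N} W. Narkiewicz, \emph{Polynomial cycles in algebraic number fields}, Colloq. Math. \textbf{58} (1989), 151--155.

\bibitem{ST} C. L. Stewart and R. Tijdeman, \emph{On prime factors of sums of integers II}, in: Diophantine Analysis, London Math. Soc. Lecture Note Ser. \textbf{109}, Cambridge Univ. Press, 1986, 83--98.

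\bibitem{T} S. Troncoso, \emph{Bounds for preperiodic points for maps with good reduction}, J. Number Theory \textbf{181} (2017), 51--72; arXiv:1608.05849.

\bibitem{V} J. F. Voloch, \emph{The equation $ax+by=1$ in characteristic $p$}, J. Number Theory \textbf{73} (1998), 195--200.

\end{thebibliography}

\end{document}
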